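\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\renewcommand{\theprop}{\arabic{section}.\Alph{prop}}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\mfn}{\mathfrak{N}}
\newcommand{\msl}{\mathscr{L}}
\newcommand{\ftwo}{\mathcal{F}_2}
\newcommand{\dtv}{d_{TV}}
\newcommand{\Aint}{A_{\mathrm{int}}}
\newcommand{\Aext}{A_{\mathrm{ext}}}
\newcommand{\rint}{\varrho_{\mathrm{int}}}
\newcommand{\rext}{\varrho_{\mathrm{ext}}}
\newcommand{\bbeta}{\breve{\beta}}
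\newcommand{\bgamma}{\breve{\gamma}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{Distance estimates for dependent thinnings\\
by scaling the retention field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of [Schuhmacher, Electron.\ J.\ Probab.\ \textbf{14} (2009),
1080--1116] bounds the total variation and Barbour--Brown distances between a
dependent thinning of a point process and a Poisson process. We give a short
proof with the same error terms and constants. We multiply the retention field
by $t$, restore the lost intensity with Poisson points, and differentiate
in~$t$. The argument needs neither the density of the thinned process nor any
Poisson approximation theorem, and the constants are derived along the way.
\end{abstract}

\section{Introduction}

Let $\xi$ be a point process and $\pi$ a $[0,1]$-valued random field, possibly
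dependent on $\xi$. Given both, keep each point $s$ of $\xi$ with probability
$\pi(s)$, independently for different points. The surviving points form the
\emph{thinning} $\xi_\pi$. By theorems of Kallenberg \cite{kallenberg} and
Brown \cite{brown}, the possible limits under increasingly severe thinning are
Cox processes, and one expects a Poisson limit if $\xi$ and $\pi$ have little
long range dependence.

Schuhmacher quantified this, first by discretization \cite{s05} and then, for
processes with a density, in Theorem~3.A of \cite{s09}. The proof of the latter
result has several layers. A density of $\xi_\pi$ is constructed, with formulae
for its restrictions and for its values at configurations with an added point.
These are inserted into a modified form of the approximation theorem of Barbour
and Brown \cite{bb}, whose constants are taken from Xia \cite{xia}. The
resulting bound is then translated back into terms of $\xi$ and $\pi$. Other
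general results, such as \cite{cx,bsy,lo,dv}, work with Palm distributions or
Papangelou intensities and lead to different error terms. We know of no second
proof of Theorem~3.A.

In the present article we never determine the distribution of $\xi_\pi$. We
join $\xi_\pi$ to the approximating Poisson process by the path
\begin{equation}\label{eq:path}
  \xi_{t\pi}+\eta_{1-t},\qquad 0\le t\le 1,
\end{equation}
where $\eta_{1-t}$ is an independent Poisson process with $1-t$ times the
expectation measure of $\xi_\pi$. Given $(\xi,\pi)$, the expectation of a test
function is affine in each retention probability. Its derivative along the path
therefore involves a sum over the points $s$ of the \emph{original} process,
with weights $\pi(s)$. Discarding the points near $s$ gives two of the four
error terms, and the Mecke formula for $\xi$ gives the other two. The Mecke
formula and the elementary properties of a finite Poisson process are all that
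we import.

Several ingredients are due to others. With time parameter $-\log t$, the path
\eqref{eq:path} has the one-dimensional distributions of the immigration-death
process behind the generator form of Stein's method \cite{barbour,bb}. The
separation of near and far points is that of \cite{agg,bb}. The estimates in
Lemma~\ref{lem:diff} follow \cite{bb} and \cite[Propositions~5.16
and~5.17]{xia}; see also \cite[Proposition~3.H]{s09b}. The splitting of the far
term into a covariance and a mixing term is from \cite{s09}. Our contribution
is to absorb the interpolation parameter into the retention field and to
differentiate conditionally on $(\xi,\pi)$, which makes the layers described
above unnecessary.

Section~\ref{sec:prelims} contains the notation and two lemmas, and
Section~\ref{sec:bounds} the theorem and its proof. Two hypotheses in
\cite{s09} leave the treatment of null sets implicit. We state them in the form
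in which the proof in \cite{s09} uses them, and show in the appendix that the
theorem would otherwise be false. Numbered references to \cite{s09} are to its
arXiv version of January 2007.

\section{Preliminaries}\label{sec:prelims}

Throughout, $(\mcx,d_0)$ is a compact metric space with $d_0\le1$, and
$\alpha\ne0$ is a finite diffuse measure on it. We write $\mfn$ for the space
of finite point measures on $\mcx$ with its usual $\sigma$-algebra, $\mfn(A)$
for those concentrated on $A$, and $\abs{\nu}$ for the total mass of a
measure~$\nu$. The distribution of the Poisson process with expectation measure
$\nu$ is $\Po(\nu)$. For $F:\mfn\to\mathbb{R}$ let
$D_xF(\varrho):=F(\varrho+\delta_x)-F(\varrho)$.

\subsection{Densities and thinnings}\label{ssec:thin}

Put $P_1:=\Po(\alpha)$ and $P_{1,A}:=\Po(\alpha|_A)$. Let $\xi$ be a point
process with density $f$ with respect to $P_1$ and with $\EE\abs{\xi}<\infty$.
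Under $P_1$ the restrictions to disjoint sets are independent, so $\xi|_A$ has
the $P_{1,A}$-density
\begin{equation}\label{eq:fA}
  f_A(\varrho):=\int f(\varrho+\varrho')\,P_{1,A^c}(d\varrho'),
  \qquad \varrho\in\mfn(A).
\end{equation}

The retention field $\pi$ takes its values in a set $E\subset[0,1]^{\mcx}$,
equipped with the $\sigma$-algebra generated by the coordinates. As in
\cite{s09}, we assume that $E$ is \emph{evaluable}, meaning that
$(p,x)\mapsto p(x)$ is jointly measurable, and that $\pi$ has a regular
conditional distribution given $\xi$. We fix one, and write $\EE_\tau$ and
$\cov_\tau$ for expectation and covariance given $\xi=\tau$.

For non-random $\sigma\in\mfn$ and $p:\mcx\to[0,1]$, the process $\sigma_p$
keeps the points $s$ of $\sigma$ independently with probabilities $p(s)$. Given
$(\xi,\pi)=(\sigma,p)$, the thinning $\xi_\pi$ is distributed as $\sigma_p$.
With
\[
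  \Lambda:=\sum_{s\in\xi}\pi(s)\,\delta_s,\qquad
  \Lambda^{[2]}:=\sum_{s,s'\in\xi,\ s\ne s'}\pi(s)\pi(s')\,\delta_{(s,s')},
\]
the expectation measure of $\xi_\pi$ is $\mu^{(\pi)}=\EE\Lambda$.

The Mecke formula \cite[Theorem~4.1]{lp} states that
$\int\sum_{s\in\sigma}k(s,\sigma)\,P_1(d\sigma)
=\iint k(x,\sigma+\delta_x)\,P_1(d\sigma)\,\alpha(dx)$ for measurable $k\ge0$.
Conditioning on $\xi$ and applying it, we obtain for bounded measurable $k$ on
$\mcx\times\mfn\times E$
\begin{equation}\label{eq:mecke}
  \EE\sum_{s\in\xi}k(s,\xi,\pi)
  =\iint \EE_{\sigma+\delta_x}k(x,\sigma+\delta_x,\pi)\,
   f(\sigma+\delta_x)\,P_1(d\sigma)\,\alpha(dx).
\end{equation}
The case $k\equiv1$ shows that the integral converges absolutely.

\subsection{Metrics}

For $\varrho,\varrho'\in\mfn$ with equally many points, $d_1(\varrho,\varrho')$
is the smallest average $d_0$-distance in a matching of their points, with
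$d_1(0,0):=0$. If the numbers of points differ, $d_1(\varrho,\varrho'):=1$. Let
$\ftwo$ be the set of functions $\mfn\to[0,1]$ that are $1$-Lipschitz for
$d_1$. The distances $\dtv(P,Q)$ and $d_2(P,Q)$ are the suprema of
$\abs{\int F\,dP-\int F\,dQ}$ over all measurable $F:\mfn\to[0,1]$ and over
$F\in\ftwo$, respectively. Restricting the range in $\ftwo$ loses nothing,
because $d_1\le1$. We only use that
\begin{equation}\label{eq:lip}
  \abs{F(\varrho+\delta_x)-F(\varrho+\delta_y)}\le\frac{1}{\abs{\varrho}+1}
  \qquad\text{for }F\in\ftwo.
\end{equation}
The constants in the $d_2$-bound are
\[
  M_1(\lambda):=\min\Bigl(1,\frac{1.647}{\sqrt{\lambda}}\Bigr),\qquad
  M_2(\lambda):=\min\Bigl(1,\frac{11}{6\lambda}
     \Bigl(1+2\log^+\frac{6\lambda}{11}\Bigr)\Bigr),
\]
both taken to be $1$ for $\lambda=0$.

\subsection{Interpolation between a thinning and a Poisson process}

Fix a measurable $F:\mfn\to[0,1]$ and a finite measure $\nu$ of total mass
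$\lambda$. Let $\eta_u\sim\Po(u\nu)$ be independent of everything else, and
define for non-random arguments
\[
  F_t(\varrho):=\EE F(\varrho+\eta_{1-t}),\qquad
  g_t(x,\sigma,p):=\EE D_xF_t(\sigma_{tp}).
\]
The last expectation is a finite sum over the subconfigurations of $\sigma$. It
depends on $p$ only through the values at the points of $\sigma$, and it is
jointly measurable because $E$ is evaluable.

\begin{lem}\label{lem:path}
We have $\EE F(\xi_\pi)-\EE F(\eta_1)=\int_0^1\Psi(t)\,dt$, where
\[
  \Psi(t):=\EE\sum_{s\in\xi}\pi(s)\,g_t(s,\xi-\delta_s,\pi)
           -\int\EE g_t(x,\xi,\pi)\,\nu(dx).
\]
\end{lem}

\begin{proof}
Since $\abs{g_t}\le1$ and $\EE\abs{\xi}<\infty$, Fubini's theorem allows us to
condition on $(\xi,\pi)=(\sigma,p)$. The expression
$\EE F(\sigma_{tp}+\eta_u)$ is affine in each retention probability $tp(s)$,
with slope $\EE D_sF((\sigma-\delta_s)_{tp}+\eta_u)$. For bounded measurable
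$K$, termwise differentiation of
\[
  \EE K(\eta_u)=e^{-u\lambda}\sum_{n\ge0}\frac{u^n}{n!}
     \int K(\delta_{x_1}+\dots+\delta_{x_n})\,\nu(dx_1)\cdots\nu(dx_n)
\]
gives $\frac{d}{du}\EE K(\eta_u)=\int\EE D_xK(\eta_u)\,\nu(dx)$. Thus
$\EE F(\sigma_{tp}+\eta_u)$ is smooth in $(t,u)$, and by the chain rule
\[
  \frac{d}{dt}\EE F(\sigma_{tp}+\eta_{1-t})
  =\sum_{s\in\sigma}p(s)\,g_t(s,\sigma-\delta_s,p)
   -\int g_t(x,\sigma,p)\,\nu(dx).
\]
Now integrate over $t\in[0,1]$.
\end{proof}

Put $c_1(t):=\sup_{x,\varrho}\abs{D_xF_t(\varrho)}$ and
$c_2(t):=\sup_{x,y,\varrho}\abs{D_xD_yF_t(\varrho)}$. As suprema of continuous
functions of $t$, these are measurable. Clearly $c_1\le1$ and $c_2\le2$, so
that
\begin{equation}\label{eq:trivial}
  \int_0^1c_1(t)\,dt\le1,\qquad \int_0^1t\,c_2(t)\,dt\le1.
\end{equation}
This suffices for the total variation bound. The next lemma is needed only
for~$d_2$.

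\begin{lem}\label{lem:diff}
If $F\in\ftwo$, then $\int_0^1c_1(t)\,dt\le M_1(\lambda)$ and
$\int_0^1t\,c_2(t)\,dt\le M_2(\lambda)$.
\end{lem}

\begin{proof}
We may assume $m:=(1-t)\lambda>0$. Let $q_n:=e^{-m}m^n/n!$, with $q_n:=0$ for
$n<0$, and note that $q_n/(n+1)=q_{n+1}/m$. Fix $\varrho,x,y$. For independent
points $U_i$ with distribution $\nu/\lambda$, put
$a_n:=\EE F(\varrho+\delta_{U_1}+\dots+\delta_{U_n})$. Define $a_n^x$ by
replacing one of the $U_i$ with $x$, and $a_n^{xy}$ by replacing two of them
with $x$ and $y$. By \eqref{eq:lip}, each replacement changes the value by at
most $1/n$.

\emph{First differences.} We have
\[
  D_xF_t(\varrho)=\sum_{n\ge1}q_{n-1}(a_n^x-a_n)+\sum_{n\ge0}(q_{n-1}-q_n)a_n .
\]
The first sum is at most $1/m$ in absolute value. In the second,
$a_n\in[0,1]$, and by unimodality the positive and the negative parts of the
coefficients each add up to $\max_nq_n$. This maximum is at most
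$(2em)^{-1/2}$. Indeed, maximizing over $m$ gives
$\sqrt m\,q_n\le\kappa_n:=(n+\frac12)^{n+1/2}e^{-n-1/2}/n!$, and
$\log(\kappa_n/\kappa_{n-1})=\int_{n-1/2}^{n+1/2}\log u\,du-\log n\le0$ by
concavity. Hence $c_1(t)\le m^{-1}+(2em)^{-1/2}$.

For $\lambda\le3/2$ the first claim is \eqref{eq:trivial}. For $\lambda>3/2$,
using $c_1\le1$ where $m\le3/2$,
\[
  \lambda\int_0^1c_1(t)\,dt
  \le\log\lambda+\sqrt{2\lambda/e}
     +\bigl(\tfrac32-\log\tfrac32-\sqrt{3/e}\bigr)
  \le\bigl(2/e+\sqrt{2/e}+0.05\bigr)\sqrt\lambda
  \le1.647\sqrt\lambda .
\]

\emph{Second differences.} With $b_0:=a_0$ and $b_n:=(a_n^x+a_n^y)/2$ for
$n\ge1$,
\[
  D_xD_yF_t(\varrho)=\sum_{n\ge2}q_{n-2}(a_n^{xy}-b_n)
   +\sum_{n\ge1}q_n(a_n-b_n)+\sum_{n\ge0}(q_{n-2}-2q_{n-1}+q_n)b_n .
\]
Since $\frac1{n+2}+\frac1n\le\frac{8}{3(n+1)}$ for $n\ge1$, the first two sums
together are at most $\frac83\sum_{n\ge0}\frac{q_n}{n+1}\le\frac{8}{3m}$ in
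absolute value. The third equals
$m^{-2}\sum q_n(n-m)^2b_n-m^{-2}\sum q_nnb_n$, a difference of two numbers in
$[0,1/m]$. Hence $c_2(t)\le 11/(3m)$.

Let $z:=11/(6\lambda)$. For $z\ge1$ the second claim is \eqref{eq:trivial}. For
$z<1$ it follows from \eqref{eq:trivial} and
\[
  \int_0^1t\,c_2(t)\,dt\le\int_0^12t\min\Bigl(1,\frac{z}{1-t}\Bigr)dt
  =z^2+2z\log\frac1z\le z\Bigl(1+2\log\frac1z\Bigr). \qedhere
\]
\end{proof}

\section{The distance bounds}\label{sec:bounds}

\subsection{Setting for Theorem~\ref{thm:main}}\label{ssec:setting}

Let $\xi$ and $\pi$ be as in Subsection~\ref{ssec:thin}. Choose sets
$N_x\ni x$ such that $N(\mcx):=\{(x,y);\,y\in N_x\}$ is measurable in $\mcx^2$.
Given a metric that generates the topology of $\mcx$, let $\BB(A,R)$ be the
union of the closed balls of radius $R$ centered in $A$. Suppose that there is
an $R\ge0$ such that, for every $x$,
\[
  \Aint:=\BB(x,R)\qquad\text{and}\qquad\Aext:=\BB(N_x^c,R)
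\]
are disjoint measurable sets. Suppose also that $\pi(x)$ depends on $\xi$ only
through $\xi|_{\Aint}$, and $\pi|_{N_x^c}$ only through $\xi|_{\Aext}$, in the
sense of conditional independence:
\begin{equation}\label{eq:local}
\begin{split}
  \msl\bigl(\pi(x)\bigm|\xi=\tau\bigr)
    &=\msl\bigl(\pi(x)\bigm|\xi|_{\Aint}=\tau|_{\Aint}\bigr),\\
  \msl\bigl(\pi|_{N_x^c}\bigm|\xi=\tau\bigr)
    &=\msl\bigl(\pi|_{N_x^c}\bigm|\xi|_{\Aext}=\tau|_{\Aext}\bigr).
\end{split}
\end{equation}
The right hand sides refer to fixed regular conditional distributions of $\pi$.
(If $\alpha(\Aint)=0$, the choice made in \cite{s09} for the first one is
$\msl(\pi)$.)

Long range dependence is measured by two measurable functions. With
$\bar f(\varrho,\varrho'):=f_{\Aext\cup\Aint}(\varrho+\varrho')
-f_{\Aext}(\varrho)f_{\Aint}(\varrho')$, the first is
\[
  \bbeta(x):=\iint\EE\bigl(\pi(x)\bigm|\xi|_{\Aint}=\rint+\delta_x\bigr)\,
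   \abs{\bar f(\rext,\rint+\delta_x)}\,
   P_{1,\Aext}(d\rext)\,P_{1,\Aint}(d\rint).
\]
The second is any function $\bgamma$ with
\begin{equation}\label{eq:gamma}
  \int\esssup_{C\in\sigma(\pi|_{N_x^c})}
   \abs{\cov_{\varrho+\delta_x}(\pi(x),1_C)}\,
   f(\varrho+\delta_x)\,P_1(d\varrho)\le\bgamma(x).
\end{equation}

These are the assumptions of \cite[Subsection~3.1]{s09}. We read them with the
following conventions on null sets, both of which are used in the proof given
there (see the appendix).
\begin{itemize}
\item[(a)] For $P_1$-almost every $\sigma$, the identities \eqref{eq:local}
  hold at $\tau=\sigma$ and at $\tau=\sigma+\delta_x$, provided that
  $f(\tau)>0$.
\item[(b)] Outside a single null set of configurations $\varrho$, the essential
  supremum in \eqref{eq:gamma} is an upper bound for all $C$ at once.
\end{itemize}

\subsection{Result}

\begin{thm}[Schuhmacher {\cite[Theorem~3.A]{s09}}]\label{thm:main}
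In the setting of Subsection~\ref{ssec:setting}, let
$\lambda:=\EE\Lambda(\mcx)$ and
\[
  S:=(\EE\Lambda)^2\bigl(N(\mcx)\bigr)+\EE\Lambda^{[2]}\bigl(N(\mcx)\bigr),
  \qquad
  L:=\int\bbeta\,d\alpha+2\int\bgamma\,d\alpha,
\]
where $(\EE\Lambda)^2$ is the product measure. Then
\begin{enumerate}
\item[(i)] $\dtv\bigl(\msl(\xi_\pi),\Po(\mu^{(\pi)})\bigr)\le S+L$;
\item[(ii)] $d_2\bigl(\msl(\xi_\pi),\Po(\mu^{(\pi)})\bigr)
   \le M_2(\lambda)\,S+M_1(\lambda)\,L$.
\end{enumerate}
\end{thm}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $S$ and $L$ are finite, since otherwise there is nothing to prove.
Take $\nu:=\EE\Lambda$ in Lemma~\ref{lem:path}. We show that for every
measurable $F:\mfn\to[0,1]$ and every $t$
\begin{equation}\label{eq:goal}
  \abs{\Psi(t)}\le t\,c_2(t)\,S+c_1(t)\,L .
\end{equation}
Integrating over $t$ then gives (i) by \eqref{eq:trivial} and (ii) by
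Lemma~\ref{lem:diff}. Fix $t$, write $c_i:=c_i(t)$, and put
$h(x,\sigma,p):=g_t(x,\sigma|_{N_x^c},p)$. This function is measurable and
bounded by $c_1$ in absolute value. It depends on $\sigma$ and $p$ only through
their restrictions to $N_x^c$.

\emph{Near points.} Remove the points of $\sigma_{tp}$ in $N_x$ one at a time.
Each removal changes $D_xF_t$ by at most $c_2$, and the expected number of
removals is $t\int_{N_x}p\,d\sigma$. Hence
\[
  \abs{g_t(x,\sigma,p)-h(x,\sigma,p)}\le t\,c_2\int_{N_x}p\,d\sigma .
\]
Replacing $g_t$ by $h$ in the two terms of $\Psi(t)$ therefore costs at most
$tc_2\,\EE\Lambda^{[2]}(N(\mcx))$ and $tc_2\int\EE\Lambda(N_x)\,\nu(dx)$,
respectively. These add up to $tc_2S$. Since $s\in N_s$, what remains is
\[
  W:=\EE\sum_{s\in\xi}\pi(s)\,h(s,\xi,\pi)-\int\EE h(x,\xi,\pi)\,\nu(dx).
\]

\emph{Far points.} By \eqref{eq:mecke}, $\nu$ has the $\alpha$-density
$v(x):=\int\EE_{\sigma+\delta_x}(\pi(x))\,f(\sigma+\delta_x)\,P_1(d\sigma)$,
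and $W=\int w\,d\alpha$ with
\[
  w(x):=\int\EE_{\sigma+\delta_x}\bigl(\pi(x)h(x,\sigma,\pi)\bigr)
        f(\sigma+\delta_x)\,P_1(d\sigma)
       -v(x)\int\EE_\sigma\bigl(h(x,\sigma,\pi)\bigr)f(\sigma)\,P_1(d\sigma).
\]
Fix an $x$ with $\int f(\sigma+\delta_x)\,P_1(d\sigma)<\infty$, which holds for
almost every $x$, and put
\[
  G(\rint):=\EE\bigl(\pi(x)\bigm|\xi|_{\Aint}=\rint+\delta_x\bigr),\qquad
  H(\rext):=\EE\bigl(h(x,\rext,\pi)\bigm|\xi|_{\Aext}=\rext\bigr).
\]
Recall that $x\in\Aint$, $x\notin\Aext$ and $N_x^c\subset\Aext$. So by
\eqref{eq:local} and (a), the mean of $\pi(x)$ under $\EE_{\sigma+\delta_x}$ is
$G(\sigma|_{\Aint})$, and the mean of $h(x,\sigma,\pi)$ under both
$\EE_{\sigma+\delta_x}$ and $\EE_\sigma$ is $H(\sigma|_{\Aext})$, almost
everywhere where the corresponding value of $f$ is positive. Write the
expectation of the product in $w(x)$ as the covariance plus $GH$. In the three
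integrals that now contain $GH$, $G$ and $H$, use \eqref{eq:fA} to integrate
out the points outside $\Aint\cup\Aext$, $\Aint$ and $\Aext$, respectively.
This gives
\begin{equation}\label{eq:split}
\begin{split}
  w(x)&=\int\cov_{\sigma+\delta_x}\bigl(\pi(x),h(x,\sigma,\pi)\bigr)
        f(\sigma+\delta_x)\,P_1(d\sigma)\\
  &\quad+\iint G(\rint)\,H(\rext)\,\bar f(\rext,\rint+\delta_x)\,
        P_{1,\Aext}(d\rext)\,P_{1,\Aint}(d\rint).
\end{split}
\end{equation}
As $\abs{H}\le c_1$, the second term is at most $c_1\bbeta(x)$ in absolute
value. For the first, write
\[
  h(x,\sigma,\pi)=-c_1+\int_{-c_1}^{c_1}1_{\{h(x,\sigma,\pi)>r\}}\,dr .
\]
For fixed $\sigma$, the events in this integral belong to
$\sigma(\pi|_{N_x^c})$. By \eqref{eq:gamma} and (b), the first term is thus at
most $2c_1\bgamma(x)$ in absolute value. Hence $\abs{W}\le c_1L$, which proves
\eqref{eq:goal}.
\end{proof}

\section*{Appendix: the conventions on null sets}

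The proof in \cite{s09} uses (a) in the last equality of its display (3.12),
where the local dependence condition is applied at $\xi=\sigma+\delta_x$. It
uses (b) directly afterwards, where a covariance with a function that depends
on $\sigma$ is bounded by the essential supremum.

Both conventions are mild. For the natural conditional distributions, (a) holds
whenever every $\pi(x)$ is computed from $\xi|_{\BB(x,R)}$ and a random element
independent of $\xi$. Convention (b) is automatic if $\pi$ is independent of
$\xi$ or is a function of $\xi$, because the covariances then do not depend on
$\varrho$. It is also automatic if $\sigma(\pi|_{N_x^c})$ is countably
generated, for instance for continuous paths, because the supremum may then be
taken over a countable generating algebra.

Neither convention can be omitted. Let $\mcx=[0,1]$ with Lebesgue measure
$\alpha$, and let $f\equiv1$. Take a $\{0,1\}$-valued random variable $Z$, a
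uniform variable $U$ on $[0,1)$ independent of $(\xi,Z)$, and a Borel
isomorphism $\iota:\mfn\to[0,1)$. Define
\[
  \pi(x):=Z\,1_{\{x\in\xi\}}\quad(0<x<1),\qquad
  \pi(0):=U,\qquad \pi(1):=U+\iota(Z\xi)\bmod1 .
\]
Then $\xi_\pi=Z\xi$ almost surely. The path space is evaluable, because
$\pi(0)$ and $\pi(1)$ determine the whole path measurably. Let $R>0$ and
$N_x:=\BB(x,2R)\cup\{0,1\}$. Each $\pi(x)$ is independent of $\xi$. Each event
in $\sigma(\pi|_{N_x^c})$ involves only countably many coordinates in $(0,1)$,
and these vanish for almost every configuration. So the conditional
independences hold in the almost sure sense, and the essential supremum in
\eqref{eq:gamma} is zero. Moreover $\bbeta=0$, since $\bar f=0$, and
$S\le8R$.

Letting $R\to0$ in statement (i) would now show that $Z\xi$ is a Poisson
process. This is false if $Z$ is a fair coin independent of $\xi$, in which
case only (b) fails. It is also false if $Z$ indicates that $\abs{\xi}$ is
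even, in which case only (a) fails.

\end{document}
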